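# Phase engineering of entangled number states of a Bose-Einstein condensate in a double well in minimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a condensate of $N$ atoms in a double well can be turned into a prescribed entangled number state by phase imprinting and control of the barrier. Let $U$ be the interaction strength, and let the two components of the cat be macroscopically distinct, each occupying both wells macroscopically. We prove that for any fixed small error the minimal time $T$ satisfies $\ln N-O(1)\le UNT\le \ln N+O((\ln\ln N)^3)$. The same holds for single number states, including the twin-Fock state. To leading order, $T$ is the time that a $\pi$-phase imprinted wave-packet takes to leave the hyperbolic fixed point. The extremity of the cat is then set, and its peaks are narrowed to single Fock states, by a classical Newton iteration of asymptotically negligible duration.

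---

A Schrödinger cat state has to be made before the environment can tell its components apart. In a Bose-Einstein condensate the loss of a single atom can destroy the superposition, so the preparation time is a central constraint. Mahmud, Perry and Reinhardt [1] proposed to imprint a phase $\pi$ on one half of a double-well condensate and then raise the barrier, aiming at

$$
\frac{1}{\sqrt2}\big(|n_L,N-n_L\rangle+|N-n_L,n_L\rangle\big).\tag{1}
$$

They stressed the value of less extreme cats, with $n_L$ away from $0$ and $N$. Their simulations show two narrow peaks at adjustable positions, but give no guarantee on the fidelity and no law for the time required. In this Letter we prove that these states can be created with fidelity tending to one in the time $(1+o(1))\ln N/(UN)$, and that no protocol is faster at leading order.

The time scale $\ln N/(UN)$ is familiar from motion along a separatrix [2,3], and two-axis twisting has been found numerically to give a large overlap with the twin-Fock state [4]. Single number states can be approached adiabatically or with counterdiabatic terms [5–7]. Optimized pulses give superpositions of two coherent states in a time proportional to $N^{-1/2}$ [8]. The closest rigorous results concern qubits with all-to-all couplings, for which lower bounds of order $\ln N/N$ are known [9,10]. Yin prepares GHZ and W states in time $N^{-1+\delta}$ with ancillas and many-body couplings [11]. Shou *et al* prepare the extreme cat, the GHZ state, with vanishing error in time $O(\ln N/N)$, using two separately addressed registers [12]. To our knowledge, no earlier work reaches non-extreme cats or the twin-Fock state with vanishing error in a time of this order, or finds the optimal constant. We use only collective one-body controls.

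The construction rests on a classical picture. On the Bloch sphere a number state is a circle of latitude with uniform weight. The imprinted wave-packet stretches along the separatrix [1,2], and after a time $\ln N/(UN)$ it is an arc of length of order one. Its two halves must then be laid along two latitudes, with uniform weight and with a transverse error much smaller than $1/N$. Approximate controllability of diffeomorphisms, as in [13,14], gives any fixed accuracy but does not say how the time grows with the accuracy. Our main step is to reach accuracy $\delta$ in a scaled time $O((\ln\ln(1/\delta))^3)$. It combines an exactly solvable family of flows with Moser's method of Newton iteration on analytic approximations [15].

We use the two-mode model of [1], with pair tunneling omitted as it is there. Setting $\hbar=1$, $J_z=(\hat N_L-\hat N_R)/2$ and $J_x+iJ_y=a_L^\dagger a_R$, the Hamiltonian is, up to a constant,

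$$
H(t)=UJ_z^2-\Omega(t)J_x+\Delta(t)J_z .\tag{2}
$$

The interaction $U>0$ is fixed. The tunneling $\Omega\ge0$ is set by the barrier, and the offset $\Delta$ imprints phases. Both controls are piecewise constant, with no bound on their amplitude. Initially all atoms occupy the symmetric orbital, which is the ground state in the limit of strong tunneling. We abbreviate $|n,N-n\rangle$ to $|n\rangle$ and consider the targets

$$
A_1|n_1\rangle+A_2|n_2\rangle,\qquad |A_1|^2+|A_2|^2=1 .\tag{3}
$$

Let $T_\varepsilon$ be the infimum of the times in which (3) can be reached with fidelity (squared overlap) at least $1-\varepsilon$.

**Theorem.** *Fix $A_1,A_2$, $0<\nu<1/2$ and $0<\varepsilon\le\nu^2/4$. There are constants $C$ and $N_0$ such that, for all $N\ge N_0$ and all integers $n_1,n_2\in[\nu N,(1-\nu)N]$ with $|n_1-n_2|\ge\nu N$,*

$$
\ln N+\ln(\nu/2)\ \le\ UNT_\varepsilon\ \le\ \ln N+C(\ln\ln N)^3 .\tag{4}
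$$

*If $A_2=0$, the conditions involving $n_2$ are dropped.*

This covers (1) whenever $n_L/N$ stays away from $0$, $1/2$ and $1$. It also covers every single number state with both wells macroscopically occupied. Letting $\varepsilon$ decrease slowly enough with $N$ gives fidelity tending to one in the time $(1+o(1))\ln N/(UN)$. Below, $C$ and $c_0$ denote positive constants that may change from line to line.

We begin with the lower bound, which is an exact form of the known limit on the squeezing rate [16]. Put

$$
W=\sum_a{\rm Var}\,J_a=\tfrac N2\big(\tfrac N2+1\big)-|\langle\mathbf J\rangle|^2 .
$$

The linear terms in (2) only rotate $\langle\mathbf J\rangle$. At a given instant choose the $x,y$ axes so that $\langle J_y\rangle=0$. The interaction contributes $-U\langle J_yJ_z+J_zJ_y\rangle$ to $d\langle J_x\rangle/dt$, so

$$
\frac{dW}{dt}=4U\langle J_x\rangle\,{\rm Cov}(J_y,J_z)\le UN({\rm Var}\,J_y+{\rm Var}\,J_z)\le UNW .\tag{5}
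$$

Hence $W\le (N/2)e^{UNt}$. The target has $|\langle\mathbf J\rangle|\le(1-2\nu)N/2$. In a state of fidelity at least $1-\varepsilon$, the mean spin differs from that of the target by at most $N\sqrt\varepsilon\le\nu N/2$. Such a state has $W\ge\nu N^2/4$, which proves the left side of (4).

For the upper bound we use the scaled time $\tau=U(N+1)t$ and the following Hamiltonians and classical counterparts:

$$
\hat h=\frac{\mathbf J\cdot Q\mathbf J}{N+1}+\mathbf b\cdot\mathbf J,\qquad
h=\tfrac12\mathbf r\cdot Q\mathbf r+\mathbf b\cdot\mathbf r,\qquad
\dot{\mathbf r}=\nabla h\times\mathbf r .\tag{6}
$$

Here $\mathbf r=(x,y,z)$ lies on the unit sphere. In terms of the azimuth $\phi$, the equations of motion are $\dot\phi=\partial_zh$ and $\dot z=-\partial_\phi h$. We call an evolution *admissible* if $Q(\tau)$ and $\mathbf b(\tau)$ are piecewise continuous and $Q$ is positive semidefinite. Its *cost* is $\mathcal T=\int{\rm tr}\,Q\,d\tau$.

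Strong short pulses of $\Omega$ and $\Delta$ generate all rotations, and rotations turn $J_z^2$ into $(\mathbf n\cdot\mathbf J)^2$ for any unit vector $\mathbf n$, as in [17]. Diagonalize $Q$ and apply Trotter's formula at fixed $N$. This shows that (2) reproduces any admissible evolution to arbitrary accuracy, in a time arbitrarily close to $\mathcal T/(U(N+1))$.

Adding a multiple of the identity to $Q$ does not change the dynamics. Thus every quadratic Hamiltonian is admissible, at a cost of at most $6\|Q\|$ per unit of $\tau$. The substitution $Q\to({\rm tr}\,Q)I-Q$, $\mathbf b\to-\mathbf b$, run in reverse order, inverts an admissible evolution at twice its cost. In the frame rotating with $\mathbf b$, Gronwall's inequality bounds the first three derivatives of the classical map, and of its inverse, by $Ce^{C\mathcal T}$ on the sphere.

We next attach quantum states to curves in phase space, following the idea of [18]. For a unit spinor $\xi$, let $|\xi\rangle=\xi^{\otimes N}$ and $\eta=(-\bar\xi_2,\bar\xi_1)$. Define $\mathbf r$ and a complex vector $\mathbf e$ by $\boldsymbol\sigma\xi=\mathbf r\xi+\mathbf e\eta$, where $\boldsymbol\sigma$ denotes the Pauli matrices. A regular curve $\mathbf r=\gamma(s)$ has a lift $\xi(s)$ with $\langle\xi,\xi'\rangle=0$, unique up to a constant phase. Then $\xi'=c\eta$ and $\eta'=-\bar c\xi$ for a function $c(s)$ with $|c|=|\mathbf r'|/2$, and

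$$
\mathbf r'=\bar c\,\mathbf e+c\,\bar{\mathbf e},\qquad \mathbf e'=-2c\,\mathbf r,\qquad
\bar c\,\mathbf e=\tfrac12(\mathbf r'+i\,\mathbf r\times\mathbf r').\tag{7}
$$

For an amplitude $u(s)$ and a continuous branch of $c^{1/2}$, put

$$
\Psi[\gamma,u]=K\int u\,c^{1/2}\,|\xi\rangle\,ds,\qquad K=(N/2\pi)^{1/4}.\tag{8}
$$

**Lemma 1.** *Let $\gamma$ be a smooth regular curve and $w$ a smooth function of compact support. An admissible evolution with classical map $\Phi$ and cost $\mathcal T$ takes $\Psi[\gamma,w]$ to $\Psi[\Phi\circ\gamma,w]$, up to a phase and an error of norm at most $CN^{-3/4}e^{C\mathcal T}$. The constant depends only on $\gamma$ and $w$.*

*Proof.* Put $g=\nabla h\cdot\mathbf e$ and $q=\mathbf e\cdot Q\mathbf e$, and evolve the lift by

$$
i\dot\xi=\tfrac12(h\xi+g\eta)=\tfrac12\big(\nabla h\cdot\boldsymbol\sigma+h-\mathbf r\cdot\nabla h\big)\xi .\tag{9}
$$

This projects to the flow (6). It preserves $\langle\xi,\xi'\rangle=0$, because the $s$-derivative of the matrix in brackets has zero expectation in $\xi$. Differentiating $c=\langle\eta,\xi'\rangle$ gives $\dot c=-\frac i2(2hc+g')$. By (7) and the identity $\bar{\mathbf e}\cdot Q\mathbf e={\rm tr}\,Q-\mathbf r\cdot Q\mathbf r$, this becomes

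$$
i\partial_\tau c^{1/2}=\Lambda c^{1/2},\qquad
\Lambda=\frac{{\rm tr}\,Q}{4}-\frac{\mathbf r\cdot Q\mathbf r}{2}+\frac{q\bar c}{4c}.\tag{10}
$$

Let $|\xi_{(1)}\rangle$ and $|\xi_{(2)}\rangle$ be the sums, over single atoms and over ordered pairs of distinct atoms, of the product states in which those atoms have $\xi$ replaced by $\eta$. Equation (9) gives $i\partial_\tau|\xi\rangle=\frac N2h|\xi\rangle+\frac g2|\xi_{(1)}\rangle$. Expanding $\hat h$ in Pauli matrices then yields

$$
(N+1)(\hat h-i\partial_\tau)|\xi\rangle
=N\Big(\frac{{\rm tr}\,Q}{4}-\frac{\mathbf r\cdot Q\mathbf r}{2}\Big)|\xi\rangle-\mathbf r\cdot Q\mathbf e\,|\xi_{(1)}\rangle+\frac q4|\xi_{(2)}\rangle .
$$

The last two vectors can be written as derivatives along the curve:

$$
|\xi_{(1)}\rangle=c^{-1}\partial_s|\xi\rangle,\qquad
|\xi_{(2)}\rangle=(c^{-1}\partial_s)^2|\xi\rangle+N(\bar c/c)|\xi\rangle .
$$

Insert these, use (10), and integrate by parts. For any smooth, rapidly decaying $u(s,\tau)$ we obtain the exact identity

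$$
(\hat h-i\partial_\tau)\Psi[\gamma_\tau,u]=\Psi\Big[\gamma_\tau,\,-i\dot u+\frac{Lu}{N+1}\Big],\tag{11}
$$

where $\gamma_\tau$ is the transported curve and

$$
Lu=\Big(\partial_s+\frac{c'}{2c}\Big)\Big[\Big(\partial_s+\frac{3c'}{2c}\Big)\Big(\frac{q\,u}{4c^2}\Big)+\frac{\mathbf r\cdot Q\mathbf e}{c}\,u\Big]-\Lambda u .\tag{12}
$$

By (7), the coefficients of $L$ are linear in $Q$ and polynomial in $\mathbf r,\mathbf r',\mathbf r'',\mathbf r'''$ and $|\mathbf r'|^{-2}$. On the support of $w$ they are therefore bounded by $Ce^{C\mathcal T}{\rm tr}\,Q$. Take $u=w$, use $\|\Psi[\gamma,u]\|\le K\int|u||c|^{1/2}ds$, and integrate (11) by Duhamel's formula. ∎

The protocol starts with a $\pi$-phase imprint, which moves the condensate to $\mathbf r=(-1,0,0)$. We then hold $\Omega=U(N+1)/2$ and $\Delta=0$, so that $h=(z^2-x)/2$. This is the separatrix setting of [1,2]. The unstable manifold of the fixed point is

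$$
\gamma_0(s)=(-\cos^2\vartheta,\,-\sin\vartheta\cos\vartheta,\,\sin\vartheta),\qquad \vartheta=2\arctan s,\quad s\in\mathbb R .\tag{13}
$$

Substitution in (6) shows that the flow acts on it by $s\mapsto e^{\tau/2}s$.

**Lemma 2.** *Fix $0<\ell\le1$ and let $u(s)=(\pi\ell^2)^{-1/4}e^{-s^2/2\ell^2}$. Let $\psi$ be the state at $\tau_1=\ln(1+4(N+1)\ell^2)$, with a suitable overall phase. If $w$ is real and smooth, with compact support not containing $0$, then $\|\psi-\Psi[\gamma_0,w]\|\to\|u-w\|_{L^2}$ as $N\to\infty$.*

*Proof.* The transported lift is $\xi(e^{\tau/2}s)$ times a phase independent of $s$. Rescale the label $s$ in (11) so that the curve remains $\gamma_0$, and remove this phase. For an amplitude $v(s,\tau)$, the residual amplitude becomes

$$
-i\big(\dot v+\tfrac12sv'+\tfrac14v\big)+\frac{Lv}{N+1}.
$$

The coefficients of $L$ are now rational functions of $s$ without real poles. At $s=0$, equation (7) gives $|c|=\sqrt2$ and $\bar c\,e_z=1+i$. The coefficient of $v''$ in $Lv$ is therefore $q/(4c^2)=i/8$ at that point. We choose $v$ to solve $\dot v+\frac12sv'+\frac14v=v''/(8(N+1))$, namely

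$$
v=\frac{2^{-1/4}e^{\tau/4}}{K\sqrt{2\pi}\,a}\,e^{-s^2/2a^2},\qquad a^2=\frac{e^\tau-1}{4(N+1)} .\tag{14}
$$

As $\tau\to0$, the state $\Psi[\gamma_0,v]$ tends to the imprinted condensate, up to a phase. The remaining residual amplitude is at most $CN^{-1}(1+|s|)^C(|sv''|+|v'|+|v|)$. Since $a\le1$, the corresponding vector has norm at most

$$
\frac{Ce^{\tau/4}}{Na}\le CN^{-1/2}e^{\tau/4}(e^\tau-1)^{-1/2}.
$$

This is integrable on $(0,\infty)$. At $\tau_1$ we have $v=(1+O(1/N))u$, so $\psi=\Psi[\gamma_0,u]+O(N^{-1/2})$.

Next, $\langle\xi(s),\xi(s+t)\rangle=1-|c|^2t^2/2+O(t^3)$. For $s$ in the support of $w$ and $|t|$ bounded below, the modulus of this overlap is bounded away from one. Indeed, $\gamma_0$ is injective and tends to $\gamma_0(0)$ as $s\to\pm\infty$. Rescaling $t$ by $N^{-1/2}$ and using dominated convergence gives

$$
\langle\Psi[\gamma_0,w]|\Psi[\gamma_0,u]\rangle\to\int wu\,ds,\qquad \|\Psi[\gamma_0,w]\|^2\to\int w^2ds .
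$$

The claim follows because $\|\psi\|=\|u\|_{L^2}=1$. ∎

The remaining task is classical: arcs must be moved very accurately at a small cost. We move them to and from the equator. Let $I$ be a compact interval or the union of two disjoint compact intervals. Let $\alpha:I\to(0,2\pi)$ be real analytic and injective, with $\alpha'>0$. Let $\Gamma(s)=(\phi(s),z(s))$ be a real analytic map from $I$ into $(0,2\pi)\times(-1,1)$, with $\phi'>0$. If there are two intervals, assume that the two arcs of

$$
\Gamma_t=(\phi_t,z_t)=\big((1-t)\phi+t\alpha,\ (1-t)z\big)
$$

are disjoint for each $t\in[0,1]$.

**Proposition.** *For each $\beta>0$ there is a constant $C$ with the following property. For every sufficiently small $\delta$, some admissible map $\Phi$ of cost at most $C(\ln\ln(1/\delta))^3$ gives $\Phi\circ\Gamma=(\tilde\alpha,\tilde z)$ with*

$$
\|\tilde\alpha-\alpha\|_{C^1}\le\beta,\qquad\|\tilde z\|_{C^1}\le\delta .
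$$

*The constants are uniform under small vertical translations of the arcs of $\Gamma$.*

*Proof.* We first obtain a fixed accuracy, then close the arcs into a curve, and finally iterate.

(i) *Fixed accuracy.* We claim that $I$ has a complex neighborhood $V$ such that, for any $\mu>0$, some admissible map $\Phi^0$ brings $\Gamma$ within $\mu$ of $(\alpha,0)$ uniformly on $V$.

On each arc define $X_t$ and $Y_t$ by $X_t(\phi_t(s))=\partial_t\phi_t(s)$ and $Y_t(\phi_t(s))=z_t(s)$. Hamilton's equations show that

$$
h_t=X_t(\phi)\,\big(z-Y_t(\phi)\big)-\int^\phi\partial_tY_t\,d\phi
$$

generates the motion $\Gamma_t$. Since the arcs remain disjoint, this defines a real analytic function of $(t,\mathbf r)$ near the compact set $\{(t,\Gamma_t(s))\}\subset\mathbb R^4$.

Compact subsets of $\mathbb R^4$ are polynomially convex in $\mathbb C^4$. By the Oka–Weil theorem [19], $h_t$ is therefore a uniform limit of real polynomials on a fixed complex neighborhood of this set. By Cauchy's and Gronwall's inequalities, their flows approximate the motion $\Gamma_t$ uniformly for $s$ in a fixed $V$. We may also replace them by polynomials in $\mathbf r$ that are piecewise constant in $t$.

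We now use a standard product formula [19, section 4.8]. Suppose that a holomorphic vector field lies in the real Lie algebra generated by finitely many holomorphic fields that are complete in real time. Then its flow, on a compact set where it exists, is a uniform limit of compositions of their flows.

The flows of $x,y,z$ and $z^2$ are complete on the complex sphere $x^2+y^2+z^2=1$, and are admissible in both time directions. Their Lie algebra is rotation invariant. The Poisson bracket of $z^2$ with $(x+iy)^l$, $l\ge1$, is a nonzero multiple of the spherical harmonic $z(x+iy)^l$, of degree $l+1$. By induction and irreducibility, the algebra contains every polynomial Hamiltonian field. This proves the claim.

The map $\Phi^0$ is continuous on the complex sphere. It therefore also serves, with error $2\mu$, for small vertical translations of the arcs. Everything below depends only on this error bound, which gives the stated uniformity.

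(ii) *Closing the arcs.* For small $\mu$, the arcs $\Phi^0\circ\Gamma$ lie on a graph $z=Y(\phi)$, where $Y$ is holomorphic and $O(\mu)$ on a fixed complex neighborhood of $\alpha(I)$.

For any decreasing positive sequence $a_j$ with finite sum, there is a nonnegative smooth function of integral one, supported in $[0,\sum a_j]$, whose $p$th derivative is bounded by $2^p/(a_0\cdots a_p)$ [20, theorem 1.3.5]. Take $a_j=c_0/((j+1)\ln^{3/2}(j+2))$ with $c_0$ small. Convolving this function with an indicator gives a cutoff $\chi_1$ that equals one near $\alpha(I)$ and is supported where $Y$ is defined. Let $\chi_2$ be a translate of the same function, supported away from $\alpha(I)$. Then

$$
f=\chi_1Y-\chi_2\int\chi_1Y\,d\phi
$$

is a periodic function of mean zero whose graph contains the arcs. Cauchy's estimate and the Leibniz rule give $|f^{(p)}|\le\mu C^{p+1}[(p+1)\ln^{3/2}(p+2)]^p$. Integrate by parts $p$ times, with $p$ the integer part of a small multiple of $|l|/\ln^{3/2}(|l|+1)$. The Fourier coefficients then obey

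$$
|\hat f_l|\le C\mu\exp\!\big(-c_0|l|/\ln^{3/2}(|l|+1)\big),\qquad l\ne0,\tag{15}
$$

with constants independent of $\mu$.

(iii) *A step that squares the error.* For large integers $k$ put

$$
\kappa_k=k^{-2},\qquad d_k=(\kappa_k-\kappa_{k+1})/3,\qquad\delta_k=\exp(-(3/2)^k).
$$

We write $E_k$ for any bound of the form $\exp(Ck^6)$ with $C$ an absolute constant. Note that $E_k\le\delta_k^{-1/2}$ for large $k$.

Let $Z(\theta)$ be periodic, real on the real axis, of mean zero, and holomorphic with $|Z|\le\delta_k$ on $|{\rm Im}\,\theta|\le\kappa_k$. We construct an admissible map $S_k$, of duration and cost $O(k^2)$, such that

$$
S_k(\theta,Z(\theta))=\big(\theta+O(E_k\delta_k),\ O(E_k\delta_k^2)\big)\quad\text{for }|{\rm Im}\,\theta|\le\kappa_k-2d_k .\tag{16}
$$

The complex trajectories of these points will stay in a ball $|\mathbf r|\le Ck^3$.

Set $\kappa=\kappa_k-d_k$, $\rho=e^{-\kappa}$ and $\omega=\sinh\kappa$. The map $S_k$ consists of three pulses:

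1. $h=-zy$ for a time $\ln\coth(\kappa/2)$, whose map we call $M$;
2. $h=h_0+h_1$ for a time $2\pi/\omega$, where $h_0=z(\cosh\kappa-x)$ and $h_1=x\,{\rm Re}\,\zeta(\tau)-y\,{\rm Im}\,\zeta(\tau)$;
3. $h=zy$ for a time $\ln\coth(\kappa/2)$, whose map is $M^{-1}$.

The first pulse preserves the equator, on which $\dot\phi=-\sin\phi$. It takes the angle $\theta$ to the angle $\phi$ given by

$$
e^{\pm i\phi}=\frac{e^{\pm i\theta}+\rho}{1+\rho e^{\pm i\theta}}=\rho+(1-\rho^2)\sum_{l\ge1}(-\rho)^{l-1}e^{\pm il\theta}.\tag{17}
$$

At intermediate times the same formula holds with smaller $\rho$. For $|{\rm Im}\,\theta|\le\kappa-d_k/2$ these trajectories satisfy $|\mathbf r|\le C/d_k\le Ck^3$. Gronwall's inequality extends this bound, and the holomorphy of $M$, to initial points $(\theta,p)$ with height $|p|\le1/E_k$.

The flow of $h_0$ also preserves the equator, on which $\dot\phi=\cosh\kappa-\cos\phi$. Differentiating (17) gives $\cosh\kappa-\cos\phi=\omega\,d\phi/d\theta$. This flow is therefore the uniform rotation $\dot\theta=\omega$.

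In the coordinates $(\theta,p)$, the map $S_k$ is the flow of $(h_0+h_1)\circ M$ over one period. We have

$$
h_0\circ M=\omega p+O(E_k|p|^2),\qquad h_1\circ M=\tfrac12(\zeta e^{i\phi}+\bar\zeta e^{-i\phi})+O(E_k|\zeta||p|),
$$

with $\phi$ given by (17). By Cauchy's estimates these expansions may be differentiated on a slightly smaller domain. We choose

$$
\zeta(\tau)=\sum_{l\ge1}\frac{i\hat Z_l}{2\pi l(-\rho)^l}\,e^{-il\omega\tau}.\tag{18}
$$

Since $|\hat Z_l|\le\delta_ke^{-l\kappa_k}$, we have $|\zeta|\le\delta_k/d_k$. Hamilton's equations read

$$
\dot\theta=\omega+O\big(E_k(|p|+|\zeta|)\big),\qquad
\dot p=-\tfrac12\partial_\theta(\zeta e^{i\phi}+\bar\zeta e^{-i\phi})+O\big(E_k|p|(|p|+|\zeta|)\big).
$$

Start at $(\theta_0,Z(\theta_0))$. As long as the trajectory remains in the domain above, these equations give $|p|\le E_k\delta_k$ and $\theta=\theta_0+\omega\tau+O(E_k\delta_k)$. For large $k$ it therefore remains there for the whole period.

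Replacing $\theta$ by $\theta_0+\omega\tau$ in the equation for $p$ causes an error $O(E_k\delta_k^2)$. By (17), (18) and $\pi(1-\rho^2)/\omega=2\pi\rho$, the main term then integrates over one period to

$$
-\sum_{l\ne0}\hat Z_le^{il\theta_0}=-Z(\theta_0).
$$

It cancels the initial height, which proves (16).

(iv) *Iteration.* Let $F_k$ be the Fourier sum of $f$ over $|l|\le2^k$. Take $\mu\le1$. By (15), there is a $k_0$ independent of $\mu$ such that for $k\ge k_0$

$$
|F_{k+1}-F_k|\le\delta_k^2\ \text{ on }|{\rm Im}\,s|\le2\kappa_k,\qquad\|f-F_k\|_{C^1}\le\delta_k .\tag{19}
$$

Here we used $k^{-2}\ll k^{-3/2}$ and $(3/2)^k\ll2^kk^{-3/2}$. Increase $k_0$ so that the estimates above apply and $\sum_{k\ge k_0}E_k\delta_k$ is small compared with $\min(\beta,1)$. Then fix $\mu$ so small that $|F_{k_0}|\le\delta_{k_0}$ on $|{\rm Im}\,s|\le2\kappa_{k_0}$, and so that the error in (i) is small compared with $\beta$.

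We construct maps $\Phi_k=S_{k-1}\circ\cdots\circ S_{k_0}$ and functions $s_k,Z_k$ such that

$$
\Phi_k\big(s_k(\theta),F_k(s_k(\theta))\big)=(\theta,Z_k(\theta)),\qquad|Z_k|\le\delta_k\quad\text{on }|{\rm Im}\,\theta|\le\kappa_k .\tag{20}
$$

The functions $Z_k$ and $s_k-\theta$ are holomorphic, periodic and real on the real axis. We also require that $s_k-\theta$ be bounded in $C^1$ by $\sum_{k_0\le j<k}E_j\delta_j$, and that the trajectories in (20) stay in $|\mathbf r|\le Ck^3$. For $k=k_0$ take the identity map, $s_k=\theta$ and $Z_k=F_k$.

Suppose (20) holds. The real graph of $F_k$ divides the sphere into equal areas, and so does its image under $\Phi_k$. Hence $Z_k$ has mean zero, and (iii) supplies $S_k$.

Now replace $F_k$ by $F_{k+1}$. Since $|{\rm Im}\,s_k|\le2\kappa_k$, the initial points move by at most $C\delta_k^2$, by (19). The total duration so far is $O(k^3)$, and the vector fields have Lipschitz constant $O(k^3)$ on the relevant ball. The trajectories therefore move by at most $E_k\delta_k^2$. These displacements have a sum below one, so the bound on the trajectories persists. Together with (16), this gives

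$$
\Phi_{k+1}\big(s_k(\theta),F_{k+1}(s_k(\theta))\big)=\big(\theta+O(E_k\delta_k),\,O(E_k\delta_k^2)\big)
$$

on $|{\rm Im}\,\theta|\le\kappa_k-2d_k$. Since $E_k\delta_k\ll d_k$, the first component has a holomorphic inverse on $|{\rm Im}\,\theta|\le\kappa_{k+1}$, within $E_k\delta_k$ of the identity in $C^1$. Composing with this inverse defines $s_{k+1}$ and $Z_{k+1}$. We have $|Z_{k+1}|\le E_k\delta_k^2\le\delta_k^{3/2}=\delta_{k+1}$, which completes the induction.

Finally, return to real points and replace $F_k$ by $f$. By (19), Cauchy's estimate for $Z_k'$, and the derivative bounds on admissible maps, $\Phi=\Phi_k\circ\Phi^0$ gives

$$
\|\tilde z\|_{C^1}\le CE_k\delta_k,\qquad \|\tilde\alpha-\alpha\|_{C^1}\le\beta .
$$

The first bound is below $\delta$ for some $k=O(\ln\ln(1/\delta))$. The cost of $\Phi^0$ does not depend on $\delta$, and that of $\Phi_k$ is $O(k^3)$. ∎

We can now assemble the cat. Put $p_i=|A_i|^2$ and $z_i=(2n_i-N)/(N+1)$. We treat the case $p_1,p_2>0$; for a single number state one uses a single arc. For the Gaussian $u$ of Lemma 2, let $\Pi(s)=\int_{-\infty}^su^2$ and define $s_*$ by $\Pi(s_*)=p_1$.

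Fix a small $\lambda>0$. For small enough $\ell$, we can choose compact intervals $I_1\subset(-1,s_*)$ and $I_2\subset(s_*,1)$, and a smooth cutoff $0\le\chi\le1$, such that $\int(1-\chi)u^2\,ds\le\lambda^2$. We take the support of $\chi$ to lie in the interiors of the intervals and to avoid $0$. Then $w=\chi u$ satisfies

$$
\|u-w\|_{L^2}\le\lambda,\qquad\int wu\,ds\ge1-\lambda^2 .\tag{21}
$$

On $I=I_1\cup I_2$ the separatrix (13) has azimuth $\alpha(s)=\pi+2\arctan s$. The target arcs are $\Gamma_*(s)=(\phi_i(s),z_i)$ for $s\in I_i$, where

$$
\phi_1=\frac{2\pi\Pi}{p_1},\qquad\phi_2=\frac{2\pi(\Pi-p_1)}{p_2}.
$$

Thus $\phi_i'=2\pi u^2/p_i$, and the probability is spread uniformly in angle.

Both $\gamma_0|_I$ and $\Gamma_*$ satisfy the hypotheses of the Proposition with this $\alpha$. The two arcs of $\gamma_0$ have disjoint azimuths throughout the interpolation. Those of $\Gamma_*$ have different heights for $t<1$ and disjoint azimuths at $t=1$. The heights lie in the compact set $|z_i|\le1-2\nu$, $|z_1-z_2|\ge\nu$, so a finite cover makes all constants uniform in $n_1,n_2$.

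Take $\delta=N^{-2}$, and let $\Phi_a$ and $\Phi_b$ be the maps that the Proposition gives for $\gamma_0|_I$ and $\Gamma_*$. After the separatrix stage we apply $\Phi_b^{-1}\circ\Phi_a$. Its cost is $\mathcal T=O((\ln\ln N)^3)$, so $e^{C\mathcal T}=N^{o(1)}$.

On the support of $w$, let $\varsigma=\tilde\alpha_b^{-1}\circ\tilde\alpha_a$. For small $\beta$ this is well defined and within $O(\beta)$ of the identity in $C^1$. The curves $\Phi_a\circ\gamma_0$ and $\Phi_b\circ\Gamma_*\circ\varsigma$ differ by $O(\delta)$ in $C^1$. Hence the final curve is

$$
\gamma_f=\Phi_b^{-1}\circ\Phi_a\circ\gamma_0=\Gamma_*\circ\varsigma+O(N^{-2+o(1)})\quad\text{in }C^1 .\tag{22}
$$

By Lemmas 1 and 2, the final state $\psi_f$ is within $\lambda+o(1)$ of $\Psi[\gamma_f,w]$, up to a phase.

It remains to compute two Fock coefficients. Along a curve $(\phi(s),z(s))$ the lift is

$$
\xi=e^{i\Theta}\Big(\sqrt{\tfrac{1+z}{2}}\,e^{-i\phi/2},\ \sqrt{\tfrac{1-z}{2}}\,e^{i\phi/2}\Big),\qquad\Theta'=\tfrac12z\phi',
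$$

and $c=\frac12e^{2i\Theta}\big(i\sqrt{1-z^2}\,\phi'-z'/\sqrt{1-z^2}\big)$. Also

$$
\langle n|\xi\rangle=B_n(z)^{1/2}\,e^{iN\Theta-i(n-N/2)\phi},
$$

where $B_n(z)$ is the binomial probability of $n$ successes in $N$ trials with success probability $(1+z)/2$.

Consider the integrand of $\langle n_i|\Psi[\gamma_f,w]\rangle$ on $I_i$. Apart from a constant and an $o(1)$ term, its phase is $(N+1)\Theta-(n_i-N/2)\phi$. This has derivative $\frac12(N+1)(z-z_i)\phi'$, which is $o(1)$ by (22), so the phase is asymptotically constant. Stirling's formula gives

$$
B_{n_i}(z)=\frac{2+o(1)}{\sqrt{2\pi N(1-z_i^2)}}
$$

on this arc. On the other arc $B_{n_i}$ is exponentially small. Therefore

$$
|\langle n_i|\Psi[\gamma_f,w]\rangle|=\frac1{\sqrt{2\pi}}\int_{I_i}w\sqrt{\phi'}\,ds+o(1)=\frac1{\sqrt{p_i}}\int_{I_i}wu\,ds+O(\beta)+o(1).\tag{23}
$$

A last phase imprint, which has zero cost, sets the relative phase of $|n_1\rangle$ and $|n_2\rangle$ to that of the target. By (21) and (23), the modulus of the overlap with (3) is then

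$$
\sum_i\sqrt{p_i}\,|\langle n_i|\psi_f\rangle|\ \ge\ 1-\lambda^2-\lambda-O(\beta)-o(1).
$$

Choose $\lambda$ small, then $\beta$ small, and then $N$ large. The fidelity exceeds $1-\varepsilon/2$, which leaves room for the approximation by pulses of (2). The total scaled time is $\tau_1+O((\ln\ln N)^3)$, with $\tau_1=\ln N+O(1)$. This proves the right side of (4) and completes the proof of the Theorem.

In conclusion, a non-extreme entangled number state can be created, with its extremity fixed to a single atom and with fidelity tending to one, in the time $(1+o(1))\ln N/(UN)$. This time is optimal, and its leading term does not depend on the extremity. If atoms are lost from both wells at a rate $R$ per atom, the fidelity is multiplied by $e^{-RNT}=N^{-(1+o(1))R/U}$. No protocol that reaches the same accuracy in the absence of loss has a better exponent.

The result is asymptotic and holds within the two-mode model at known $N$. The protocol uses many strong pulses where [1] uses one imprint and one ramp, and we have not estimated the constant in (4). The Theorem does not cover cats with $n_L=o(N)$ or with $0<|N-2n_L|=o(N)$. Whether the same speed can be reached with a monotone barrier ramp is left open.
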